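# Minimum 0-extensions of directed metrics with arbitrary side costs: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karzanov proved that the minimum 0-extension problem is solvable in strongly polynomial time for a class of modular metrics, and Hirai extended this to all orientable modular metrics. Only partial structural classifications were known for directed metrics (Hirai–Mizutani) and for additional cost terms (Dvorak–Kolmogorov). We complete both. For every directed metric and every finite set of side costs of any arity, we give an explicit orientation condition under which the problem is solvable in strongly polynomial time. When the condition fails, the problem is strongly NP-hard. We also show that the costs cannot be given by a value oracle: minimizing a $k$-submodular function with $k\ge3$ needs exponentially many queries.

## 1. Introduction

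A *directed metric* on a finite set $T$ is a function $\mu:T^2\to\mathbb Q_{\ge0}$ that satisfies the triangle inequality, $\mu(x,x)=0$, and $\mu(x,y)+\mu(y,x)>0$ for $x\ne y$. In the problem $\text{0-Ext}[\mu]$ we are given a finite set $V\supseteq T$ and rational weights $w_{uv}\ge0$. We seek a map $\gamma:V\to T$, fixing $T$ pointwise, that minimizes
$$\sum_{u,v\in V}w_{uv}\,\mu(\gamma(u),\gamma(v)).$$
For symmetric $\mu$ this is Karzanov's problem. Elements of $V\setminus T$ are called *variables*.

Let $\Gamma$ be a finite set of *side costs* $f:T^r\to\mathbb Q$, of any arities. In $\text{0-Ext}[\mu,\Gamma]$ the objective may also contain terms $w\,f(\gamma(v_1),\dots,\gamma(v_r))$ with $f\in\Gamma$ and $w\ge0$.

Put $d(x,y)=\frac12(\mu(x,y)+\mu(y,x))$ and
$$I(x,y)=\{z: d(x,z)+d(z,y)=d(x,y)\}.$$
Points of $I(x,y)\setminus\{x,y\}$ are *interior*. The metric $d$ is *modular* if any $x,y,z$ have a *median*, that is, a point of $I(x,y)\cap I(y,z)\cap I(z,x)$.

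The *underlying graph* $H$ joins distinct $x,y$ when $I(x,y)=\{x,y\}$. A *square* $(a,b,c,e)$ is a 4-cycle of $H$, listed in cyclic order. An orientation of $H$ is *admissible* if $a\to b$ implies $e\to c$ in every square. Write $x\preceq y$ if there is a directed path from $x$ to $y$. Call $x,y$ *comparable* if $x\preceq y$ or $y\preceq x$.

### Previous results

- **Karzanov [6]** gave a strongly polynomial algorithm for symmetric modular $\mu$ such that every orbit graph is a frame and embeds in its own orbit. He also proved strong NP-hardness for symmetric $\mu$ when $\mu$ is not modular or $H$ has no admissible orientation.
- **Hirai [3]** proved polynomial solvability in all remaining symmetric cases. So for symmetric $\mu$ without side costs, the tractable class cannot be enlarged unless P = NP.
- **Hirai and Mizutani [4]** studied directed metrics. They proved hardness when $\mu$ is not modular, not orientable, or not directed orbit-invariant, and when it has a "biased non-collinear triple". They proved tractability for orbit-invariant metrics on covering graphs of modular lattices, and classified stars. The general case remained open, even for trees.
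- **Dvorak and Kolmogorov [2]** classified symmetric $\mu$ with side costs $\mu(\cdot,U)=\min_{u\in U}\mu(\cdot,u)$ for sets $U$ of size two.
- **Thapper and Živný [11]** proved that every finite-valued constraint language is either solved by its basic linear programming relaxation or is NP-hard. For our problems, the alternative can be tested by the ellipsoid method. Their theorem does not describe the tractable metrics and costs, which is the question pursued in [2, 4].

### New results

Following [4], call a pair $x\neq y$ *biased* if
$$\mu(x,z)\mu(y,z)-\mu(z,x)\mu(z,y)$$
is positive for all interior $z\in I(x,y)$, or negative for all of them.

**Theorem A.** *For a directed metric $\mu$, the problem $\text{0-Ext}[\mu]$ is solvable in strongly polynomial time if*

- *(D1) $d$ is modular;*
- *(D2) $\mu(a,b)=\mu(e,c)$ for every square $(a,b,c,e)$;*
- *(D3) $H$ has an admissible orientation in which every biased pair is comparable.*

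*Otherwise it is strongly NP-hard. The conditions can be tested with $O(|T|^4)$ arithmetic operations.*

For symmetric $\mu$, only edges are biased, and (D2) follows from (D1). Thus Theorem A contains the main theorems of [6] and [3].

To treat side costs, give $T^r$ the metric $d(x,y)=\sum_i d(x_i,y_i)$. Its underlying graph is the Cartesian power of $H$, which inherits any orientation of $H$. For a function $f$, distinct points $x,y$, and $z\in I(x,y)$, define the *slope* and the *gap* by
$$\sigma_f(x,y)=\frac{f(y)-f(x)}{d(x,y)},\qquad f^{xy}(z)=f(z)-f(x)-\sigma_f(x,y)\,d(x,z).$$
The gap is the height of $f$ above its chord, and it is symmetric in $x,y$. The pair $x,y$ is *$f$-concave* if $f^{xy}(z)>0$ for every interior $z$.

**Definition.** A function $f$ is *compatible* with an admissible orientation if

- (C1) $f(b)+f(e)\le f(a)+f(c)$ for every square $(a,b,c,e)$ with $b\preceq e$;
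- (C2) every $f$-concave pair is comparable.

**Theorem B.** *Suppose that $d$ is modular and that $H$ has an admissible orientation with which $\mu$ and all members of $\Gamma$ are compatible. Then $\text{0-Ext}[\mu,\Gamma]$ is solvable in strongly polynomial time, even when the tables of $\mu$ and $\Gamma$ are part of the input. For every other fixed $(\mu,\Gamma)$ it is strongly NP-hard. The condition can be tested combinatorially in time polynomial in the size of the tables.*

In particular, Theorem B extends the classification of [2] from pairs to arbitrary sets $U$. Section 6 extends it to hard constraints and to costs that violate the triangle inequality. Section 7 proves the oracle lower bound (Theorem C), which answers a question in [3] negatively.

The algorithm is the known basic linear programming relaxation. What is new is the description of the problems it solves. The main step is to show that compatible functions are closed under addition, although (C2) is not visibly a linear condition.

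For Theorems A and B we use three external results: the Thapper–Živný theorem, Tardos's algorithm [10], and Karzanov's hardness theorem for non-modular metrics.

## 2. Rectangles, heights and meets

In Sections 2 and 3, $(X,d)$ is any finite modular metric space with rational distances. The facts in this section are essentially known [1, 3]. We prove them in the form needed later.

A sequence $(z_0,\dots,z_k)$ is *geodesic* if $\sum_i d(z_{i-1},z_i)=d(z_0,z_k)$. Inserting interior points repeatedly shows that any two points are joined by a geodesic path in the underlying graph.

If $uv$ is an edge, a median of $t,u,v$ is $u$ or $v$. Hence
$$d(t,v)-d(t,u)=\pm d(u,v).\tag{1}$$
If $uv$ and $vu'$ are distinct edges, the only possible median of $u,v,u'$ is $v$. Hence $v\in I(u,u')$.

A *rectangle* is a quadruple $(a,b,c,e)$ with $b,e\in I(a,c)$ and $a,c\in I(b,e)$. Its points need not be distinct. The defining equations imply that opposite sides have equal length, as do the diagonals. Every square is a rectangle. Put
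$$Q_f(a,b,c,e)=f(a)+f(c)-f(b)-f(e).$$

**Lemma 1.** *Let $(a,b,c,e)$ be a rectangle.*

*(i) For each $z\in I(a,b)$ there is $z'\in I(e,c)$ such that $(a,z,z',e)$ and $(z,b,c,z')$ are rectangles. In particular, the side opposite an edge is an edge.*

*(ii) There is a possibly empty list of squares $(a_j,b_j,c_j,e_j)$, with each $(b,b_j,e_j,e)$ geodesic, such that $Q_f(a,b,c,e)=\sum_jQ_f(a_j,b_j,c_j,e_j)$ for all $f$.*

*Proof.* (i) Let $\alpha=d(a,b)$, $\beta=d(b,c)$ and $t=d(a,z)$. Then $d(z,e)=t+\beta$ and $d(z,c)=\alpha-t+\beta$. A median $z'$ of $z,c,e$ therefore has $d(z,z')=\beta$ and $d(e,z')=t$. The sequences $(c,z',e,a)$ and $(e,z',c,b)$ are geodesic, so $d(z',a)=t+\beta$ and $d(z',b)=\alpha-t+\beta$. These distances give both rectangles. If $z$ is interior, so is $z'$.

(ii) Induct on $d(a,c)$. If $a=b$ or $b=c$, then $Q_f=0$. If $ab$ and $bc$ are edges, the rectangle is a square. Otherwise, exchanging $a$ and $c$ if necessary, split at an interior point $z$ of $I(a,b)$. The two new rectangles have shorter diagonals, and their values of $Q_f$ add up to the original value. Since $z,z'\in I(b,e)$, the geodesic condition is inherited. ∎

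An *arc* is an ordered pair of adjacent points.

**Lemma 2.** *Let $\xi$ be a function on arcs with $\xi(u,v)=-\xi(v,u)$, and with $\xi(a,b)=\xi(e,c)$ for every square $(a,b,c,e)$. Then $\xi(u,v)=p(v)-p(u)$ for some function $p$.*

*Proof.* Fix a root $r$. We show by induction on $d(r,v)$ that all geodesic paths from $r$ to $v$ have the same $\xi$-sum, which we call $p(v)$.

It suffices to compare paths that arrive through distinct neighbours $u,u'$ of $v$. Let $m$ be a median of $r,u,u'$. Then $(m,u,v,u')$ is a rectangle, and hence a square by Lemma 1(i). By induction the two sums are $p(m)+\xi(m,u)+\xi(u,v)$ and $p(m)+\xi(m,u')+\xi(u',v)$, which are equal.

By (1), every edge is the last edge of a geodesic path from $r$. The claim follows. ∎

Now fix an admissible orientation. Lemma 2 gives a *height* $h$ with $h(v)-h(u)=d(u,v)$ whenever $u\to v$. Summing along paths gives $|h(y)-h(x)|\le d(x,y)$ and
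$$x\preceq y\iff h(y)-h(x)=d(x,y).$$
Thus $\preceq$ is a partial order, and if $x\preceq y$ then every geodesic sequence from $x$ to $y$ is increasing. By Lemma 1(ii),
$$Q_h=0\text{ on every rectangle},\tag{2}$$
and for every $f$ satisfying (C1),
$$Q_f(a,b,c,e)\ge0\text{ on every rectangle with }b\preceq e.\tag{3}$$
Exactly one diagonal of each square is a comparable pair.

Reversing the orientation preserves admissibility and compatibility. So every statement below about lower bounds has a dual about upper bounds. We write $\vee$ for the dual of $\wedge$.

**Lemma 3.** *Suppose $x,y$ have a common lower bound.*

*(i) Exactly one point of $I(x,y)$ is a common lower bound. Denote it by $x\wedge y$.*

*(ii) For every $z\in I(x,y)$, we have $x\wedge y\preceq z$, and $(x\wedge z,\;x\wedge y,\;z\wedge y,\;z)$ is a rectangle.*

*(iii) If $(x,b,y,e)$ is a square with $b\preceq e$, then $I(x,y)=\{x,b,y,e\}$.*

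*Proof.* A median of $x$, $y$ and a common lower bound is a common lower bound lying in $I(x,y)$. Let $m$ be any such lower bound, and let $z\in I(x,y)$. Choose a median $a$ of $x,m,z$ and a median $c$ of $y,m,z$.

The sequences $(x,a,m,c,y)$ and $(x,a,z,c,y)$ are geodesic, and $a,c\in I(m,z)$. So $(a,m,c,z)$ is a rectangle. Also $m\preceq a\preceq x$ and $m\preceq c\preceq y$. By (2),
$$h(z)-h(m)=d(m,a)+d(m,c)=d(a,c)=d(m,z).$$
Hence $m\preceq z$, which proves uniqueness in (i). It also gives $a,c\preceq z$. Therefore $a=x\wedge z$ and $c=z\wedge y$, proving (ii).

In (iii) we have $m=b$, $a\in\{x,b\}$ and $c\in\{b,y\}$. If $a=b$ then $z=c$, and if $c=b$ then $z=a$. Otherwise $x,y\preceq z$, so $z=x\vee y=e$. ∎

Products of modular spaces are modular, and their intervals are products of intervals. A square of a product either varies in one factor only or is a product of two edges. So products of admissible orientations are admissible, and their order is componentwise.

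## 3. Compatible functions form a cone

### Basic compatible functions

**Lemma 4.** *The following functions are compatible:*

*(i) $d(t,\cdot)$ on $X$, for each $t\in X$;*

*(ii) $(x,u)\mapsto f(x)$ on $X\times Y$, where $f$ is compatible and $Y$ is an admissibly oriented modular space;*

*(iii) $d$ on $X\times X$.*

*Proof.* (i) Let $(a,b,c,e)$ be a square with $b\preceq e$. By Lemma 3(iii), a median $m$ of $t,a,c$ lies in $I(b,e)$. Hence
$$d(t,b)+d(t,e)\le2d(t,m)+d(b,e)=d(t,a)+d(t,c).$$

Next let $x,y$ be concave for $f=d(t,\cdot)$, and let $m$ be a median of $t,x,y$. Since $f(m)=f(x)-d(x,m)$ and $\sigma_f\ge-1$, the gap at $m$ is at most zero. So $m$ is an endpoint, say $m=x$. Then $f(z)=f(x)+d(x,z)$ on $I(x,y)$, and all gaps vanish. Thus $xy$ is an edge.

(ii) On a square lying in a copy of $X$, (C1) holds by assumption. On every other square it holds with equality.

Let $(x,u),(y,v)$ be a concave pair. If $x\ne y$ and $u\ne v$, the gaps at the interior points $(x,v)$ and $(y,u)$ sum to zero, which is impossible. If $u=v$, apply (C2) for $f$. If $x=y$, all gaps vanish, so the pair is an edge.

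(iii) By (i), we need only consider squares and pairs that vary in both coordinates.

For (C1), let $u\to v$ and $u'\to v'$, and suppose
$$d(u,u')+d(v,v')>d(u,v')+d(v,u').$$
Applying (1) to the edge $uv$ gives $u\in I(v,v')$ and $v\in I(u,u')$. Applying it to $u'v'$ gives $u'\in I(v,v')$ and $v'\in I(u,u')$. So $(u,v,u',v')$ is a rectangle. This contradicts (2), because $h(u)<h(v)$ and $h(u')<h(v')$.

For (C2), let $(x,x'),(y,y')$ be $d$-concave, with $x\ne y$ and $x'\neq y'$. Let $m$ be a median of $x',x,y$. Then $d(m,x')=d(x,x')-d(x,m)$, and all slopes of $d$ are at least $-1$. So the gap at $(m,x')$ is at most zero. This forces $m=x$, that is, $x\in I(x',y)$. The three symmetric statements also hold, so $(x,y,y',x')$ is a rectangle.

If $I(x,y)$ had an interior point $z$, Lemma 1(i) would give $z'\in I(x',y')$ with $d(z,z')=d(x,x')=d(y,y')$. The gap at $(z,z')$ would then be zero. Hence $xy$ is an edge. By (2),
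$$h(y')-h(x')=h(y)-h(x)=\pm d(x,y)=\pm d(x',y'),$$
so the pair is comparable. ∎

Call a nonnegative rational combination of the functions $d(t,\cdot)$, $t\in X$, a *distance sum*.

**Lemma 5.** *If $f$ is not compatible, there are a distance sum $g$ and an incomparable pair $x,y$ with $\operatorname{argmin}(f+g)=\{x,y\}$.*

*Proof.* It suffices to make $x,y$ the only minimizers within $I(x,y)$, because we can then add a large multiple of $d(x,\cdot)+d(y,\cdot)$.

Suppose $x,y$ violate (C2). Add a nonnegative multiple of $d(x,\cdot)$ or $d(y,\cdot)$ that equalizes the values at $x$ and $y$. The gaps do not change, so this suffices.

Suppose a square $(x,b,y,e)$ with $b\preceq e$ violates (C1). Then $x,y$ are incomparable, and $I(x,y)$ is this square by Lemma 3(iii). On the square, $d(x,\cdot)+d(y,\cdot)$ and $d(b,\cdot)+d(e,\cdot)$ are constant. So, up to a constant, every rational combination $g$ of $d(x,\cdot)$ and $d(b,\cdot)$ agrees there with a distance sum. Each such $g$ has $Q_g=0$.

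Let $\alpha=d(x,b)$ and $\beta=d(b,y)$. For the two generators, the vector $(g(y)-g(x),\,g(e)-g(b))$ equals $(\alpha+\beta,\beta-\alpha)$ and $(\beta-\alpha,\alpha+\beta)$. These vectors are independent. We can therefore arrange that $F=f+g$ has $F(x)=F(y)$ and $F(b)=F(e)$. Since $Q_F=Q_f<0$, the first value is smaller. ∎

### Linearizing (C2)

**Lemma 6.** *For any $f$ and $x\ne y$, there is a geodesic sequence $x=z_0,\dots,z_k=y$ whose consecutive pairs are $f$-concave and have nondecreasing slopes. In particular, $f(z_i)\le\max\{f(x),f(y)\}$ for all $i$.*

We call such a sequence an *$f$-chain*.

*Proof.* Given $z_i\neq y$, choose $z_{i+1}\in I(z_i,y)\setminus\{z_i\}$ to minimize $\sigma_f(z_i,\cdot)$. Among the minimizers take one nearest to $z_i$. Interior points of $I(z_i,z_{i+1})$ then have strictly larger slope from $z_i$, so the pair is concave.

The slope $\sigma_f(z_i,z_{i+2})$ is a weighted average of two consecutive slopes, and it is at least the first of them. So the slopes are nondecreasing. ∎

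The next lemma is the key step. It exchanges the roles of $f$ and $-h$. The $(-h)$-chain in its proof plays the part of the polygon that defines Hirai's fractional join [3].

**Lemma 7.** *If $f$ satisfies (C1), the following are equivalent.*

*(a) Every $f$-concave pair with a common lower bound is comparable.*

*(b) $f^{xy}(x\wedge y)\le0$ for every $(-h)$-concave pair $x,y$ with a common lower bound.*

*Proof.* Put $g=-h$. For distinct $x,y$ with a common lower bound, define
$$G(x,y)=f^{xy}(x\wedge y),\qquad B(x,y)=f(x\wedge y)-\tfrac12\bigl(f(x)+f(y)\bigr).$$
Since $g(y)-g(x)=d(x,x\wedge y)-d(x\wedge y,y)$, we have
$$d(x,x\wedge y)=\tfrac12d(x,y)\bigl(1+\sigma_g(x,y)\bigr).$$
Consequently
$$G(x,y)=B(x,y)-\tfrac12\,d(x,y)\,\sigma_f(x,y)\,\sigma_g(x,y).\tag{4}$$
For interior $z\in I(x,y)$, Lemma 3(ii) and (3) give
$$f(x\wedge y)+f(z)\le f(x\wedge z)+f(z\wedge y).$$
This says that $B(x,y)\le B(x,z)+B(z,y)$.

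Take a geodesic sequence of distinct points $x=z_0,\dots,z_k=y$. All of them lie above $x\wedge y$. Let $\ell_i,\varphi_i,\psi_i$ be the length, $f$-slope and $g$-slope of $(z_{i-1},z_i)$. Let $\ell,\varphi,\psi$ be those of $(x,y)$. Subadditivity of $B$ and (4) give
$$G(x,y)\le\sum_{i=1}^kG(z_{i-1},z_i)+\tfrac12K,\qquad K=\sum_{i=1}^k\ell_i\varphi_i\psi_i-\ell\varphi\psi.\tag{5}$$
We have $K=\sum_i\varphi_i\,\ell_i(\psi_i-\psi)$ and $\ell_i(\psi_i-\psi)=g^{xy}(z_i)-g^{xy}(z_{i-1})$. Summation by parts, and the symmetry of $K$ in $f$ and $g$, yield
$$K=-\sum_{i=1}^{k-1}(\varphi_{i+1}-\varphi_i)\,g^{xy}(z_i)=-\sum_{i=1}^{k-1}(\psi_{i+1}-\psi_i)\,f^{xy}(z_i).\tag{6}$$

Assume (a), and let $x,y$ be $g$-concave. Use an $f$-chain. Its consecutive pairs are comparable, so each $G(z_{i-1},z_i)$ is zero. The first formula in (6) gives $K\le0$. By (5), $G(x,y)\le0$.

Assume (b), and let $x,y$ be $f$-concave. Use a $g$-chain. Each $G(z_{i-1},z_i)$ is at most zero, and the second formula in (6) gives $K\le0$. Hence $f^{xy}(x\wedge y)\le0$. By concavity $x\wedge y\in\{x,y\}$, so the pair is comparable. ∎

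### From bounded pairs to all pairs

Call a pair *bounded* if it has a common lower bound or a common upper bound. Call $f$ *locally compatible* if it satisfies (C1) and every bounded $f$-concave pair is comparable. By Lemma 7 and its dual, local compatibility is a finite system of homogeneous linear inequalities in $f$.

A set is *linked* if any two of its points are joined by a sequence within the set whose consecutive points are comparable.

**Proposition 8.** *Every locally compatible function is compatible and has a linked set of minimizers. Hence the compatible functions on $X$ form a polyhedral convex cone.*

*Proof.* We remove peaks from paths, in the spirit of the local-to-global optimality argument in [3].

First let $f$ be locally compatible and injective. List $X$ as $x_1,\dots,x_N$ by increasing value, and put $S_j=\{x_1,\dots,x_j\}$. We show by downward induction that each $S_j$ is linked. The set $S_N$ is linked because the underlying graph is connected.

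Suppose $S_j$ is linked. Let $q,q'\in S_{j-1}$ be distinct and both comparable with $x_j$. Then $q,q'$ are both above $x_j$, both below it, or comparable with each other. In each case they form a bounded pair. An $f$-chain from $q$ to $q'$ lies in $S_{j-1}$ by Lemma 6. Its consecutive pairs are bounded by Lemma 3(ii) or its dual, so they are comparable. Thus any passage through $x_j$ can be rerouted, and $S_{j-1}$ is linked.

Now let $f$ be any locally compatible function. There is an injective distance sum $g=\sum_t\lambda_td(t,\cdot)$, because for $x\neq y$ the difference $g(x)-g(y)$ is a nonzero linear form in $\lambda$. By Lemma 4(i) and linearity, $f+\varepsilon g$ is locally compatible. For small $\varepsilon>0$ it is injective, and $\operatorname{argmin}f$ is one of its sets $S_j$. So $\operatorname{argmin}f$ is linked.

Finally, suppose $f$ is not compatible. Lemma 5 then gives a locally compatible function whose minimizers are exactly two incomparable points. This contradicts what we have just proved. ∎

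## 4. Proof of Theorem B

A relation $R\subseteq T^r$ is *definable* if it is the set of restrictions, to $r$ distinct variables, of the optimal solutions of some instance of $\text{0-Ext}[\mu,\Gamma]$.

The *basic linear programming relaxation* (BLP) has a probability distribution on $T$ for each variable. For each term it has a distribution on assignments to that term's variables, with those marginals. It minimizes the sum of the expected values of the terms.

We use the following case of the main classification theorem of [11, Section 3], whose algorithmic part is from [7].

**Theorem (Thapper–Živný).** *Either the BLP value equals the optimum for every instance of $\text{0-Ext}[\mu,\Gamma]$, or $\{(a,b),(b,a)\}$ is definable for some $a\ne b$.*

Their theorem applies to finite-valued core languages closed under fixing arguments. Our language consists of $\mu$, the members of $\Gamma$, and all functions obtained from these by fixing arguments. It is a core because $\mu(t,\cdot)+\mu(\cdot,t)$ has the unique minimizer $t$.

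### Tractability

Assume the condition of Theorem B, and suppose that some instance defines $\{(a,b),(b,a)\}$ with $a\neq b$.

Replace each argument of each term by a fresh variable. Tie that variable to the original argument by a $d$-term of large weight. The defined relation does not change. Every term is now a compatible function of distinct variables, or a multiple of some $d(t,\cdot)$. By Lemma 4 and Proposition 8, the objective is compatible on $T^n$, and its minimizers are linked.

Hence two comparable minimizers restrict to $(a,b)$ and $(b,a)$ respectively. This gives $a\preceq b$ and $b\preceq a$, a contradiction. So BLP is exact.

The BLP has polynomial size and a constraint matrix with entries $0,\pm1$. Tardos's algorithm [10] solves such programs in strongly polynomial time. Substituting a point of $T$ for a variable gives another instance of the same problem. We can therefore fix the variables one at a time while preserving the optimum. This takes $O(|V||T|)$ linear programs.

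### Hardness

If $d$ is not modular, then $\text{0-Ext}[d]$ is strongly NP-hard [6, Theorem 1.6], and it is a special case of our problem. So assume that $d$ is modular. The argument below develops Karzanov's orientation-reversing gadget [6] and the graph of pairs used in [8, 11].

Definable relations may be imposed as constraints when defining further relations, provided the constraints can be satisfied together. To impose them, add copies of their defining instances with large weights. Each edge $\{a,b\}$ is definable, by $d(a,\cdot)+d(b,\cdot)$.

For arcs of $H$, write
$$(a,b)\approx(a',b')\quad\text{if }\{(a,a'),(b,b')\}\text{ is definable.}$$
This relation is reflexive: minimize $d(u,u')$ over $u,u'\in\{a,b\}$. It is symmetric, and it is transitive by composing relations. It is preserved when both arcs are reversed. It has two further properties.

**(P1)** *In a square $(a,b,c,e)$, we have $(a,b)\approx(e,c)$.*

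To see this, minimize $d(u,u')$ over $u\in\{a,b\}$ and $u'\in\{e,c\}$.

**(P2)** *Let $\{x,y\}\subseteq T^r$ be definable. Let $(a,b)$ be an arc of a geodesic path from $x_i$ to $y_i$, and let $(a',b')$ be an arc of a geodesic path from $x_j$ to $y_j$. Then $(a,b)\approx(a',b')$.*

To see this, impose $z\in\{x,y\}$, $u\in\{a,b\}$ and $u'\in\{a',b'\}$, and use the cost $d(z_i,u)+d(z_j,u')$. When $z=x$, the unique best choice of $(u,u')$ is $(a,a')$. When $z=y$, it is $(b,b')$. Adding a nonnegative multiple of $d(x,z)$ or $d(y,z)$ makes the two costs equal.

There are now two cases.

*Case 1: no arc is equivalent to its reverse.* Reversal then pairs off the equivalence classes. Choose one class from each pair. This orients $H$, and the orientation is admissible by (P1). By (P2), every definable two-element relation $\{x,y\}$ is a comparable pair. Distance sums on $T^r$ are sums of allowed terms. So by Lemma 5, $\mu$ and all members of $\Gamma$ are compatible. The condition of Theorem B holds in this case.

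*Case 2: $(a,b)\approx(b,a)$ for some edge $ab$.* Let $g(u,v)$ be the optimum of the defining instance when its two distinguished variables take the values $u,v$. Then
$$g(a,b)=g(b,a),\qquad g(a,a)+g(b,b)>2g(a,b).$$
Both properties persist when we add a multiple of $d(a,u)+d(a,v)$ or of $d(b,u)+d(b,v)$. So we may arrange that
$$g(a,a)=g(b,b)>g(a,b)=g(b,a).$$
Given a graph with $m$ edges, put a copy of this gadget on each edge. Confine each vertex to $\{a,b\}$ by the cost $d(a,\cdot)+d(b,\cdot)$ with weight $O(m)$. The optimal solutions are exactly the maximum cuts. All weights are polynomially bounded, so the problem is strongly NP-hard.

### Testing the condition

Modularity is checked directly. Then use one Boolean unknown for the direction of each edge of $H$. Admissibility is a set of parity equations, each in two unknowns.

In an admissible orientation, a pair is comparable exactly when one fixed geodesic path between its points is directed, forwards or backwards. This is again a set of such equations.

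Compatibility of $f$ says that certain pairs are comparable. They are the $f$-concave pairs and the pairs $a,c$ in squares with $Q_f(a,b,c,e)<0$. This list does not depend on the orientation and can be computed in polynomial time. The resulting parity system is solved by graph search. ∎

## 5. Directed metrics

### Proof of Theorem A

Let $d$ be modular, and fix an admissible orientation. By Theorem B, it suffices to show that $\mu$ is compatible if and only if (D2) holds and every biased pair is comparable.

If $z\in I(x,y)$, the triangle inequalities for $\mu(x,y)$ and $\mu(y,x)$ through $z$ sum to an equality. So $\mu$ is additive along geodesic sequences.

If (D2) holds, Lemma 2 applies to $\xi(u,v)=\frac12(\mu(u,v)-\mu(v,u))$. Together with additivity, it gives a function $p$ with
$$\mu(x,y)=d(x,y)+p(y)-p(x),\qquad Q_p=0\text{ on squares}.\tag{7}$$
For $z\in I(x,y)$, substitution gives
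$$\mu(x,z)\mu(y,z)-\mu(z,x)\mu(z,y)=2\,d(x,y)\,p^{xy}(z).$$
Thus, under (D2), a pair is biased exactly when it is $p$-concave or $(-p)$-concave.

Suppose (D2) holds and all biased pairs are comparable. Then $p$ and $-p$ are compatible. By (7), Lemma 4 and Proposition 8, so is $\mu$.

Conversely, suppose $\mu$ is compatible. Its restrictions $\mu(t,\cdot)$ and $\mu(\cdot,t)$ are then compatible. On a square $(a,b,c,e)$, (C1) shows that $Q_{\mu(a,\cdot)}$ and $Q_{\mu(\cdot,a)}$ are both nonnegative or both nonpositive. Their sum is $2Q_{d(a,\cdot)}=0$, so both vanish. Hence
$$\mu(a,b)+\mu(a,e)=\mu(a,c)=\mu(a,e)+\mu(e,c),$$
which is (D2). On $I(x,y)$, the gaps of $\mu(x,\cdot)$ and $\mu(\cdot,x)$ equal those of $p$ and $-p$ respectively. So every biased pair is comparable by (C2).

Checking modularity and all squares takes $O(|T|^4)$ operations. Finding the biased pairs takes $O(|T|^3)$. The parity system has size $O(|T|^4)$. ∎

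### Trees and two examples

The *skew* of an arc $(u,v)$ is $\dfrac{\mu(u,v)-\mu(v,u)}{\mu(u,v)+\mu(v,u)}$. Under (7) it equals $\sigma_p(u,v)$.

**Corollary 9.** *Let $H$ be a tree. Suppose $H$ can be oriented so that every path of nonconstant skew is directed, forwards or backwards. Then $\text{0-Ext}[\mu]$ is solvable in strongly polynomial time. Otherwise it is strongly NP-hard.*

*Proof.* Conditions (D1) and (D2) and admissibility hold automatically. A nonadjacent biased pair is joined by a path of nonconstant skew, so the stated condition implies (D3).

Conversely, take a path of nonconstant skew. A maximal run of equal skews, extended by one neighbouring edge of the path, has a biased pair of endpoints. Any two consecutive edges lie in such a subpath. So (D3) makes the whole path directed. ∎

In both examples below, $\mu$ is given by (7).

**Example 1: the hardness conditions of [4] are incomplete.** Take the tree with unit edges consisting of the path $x,x',o,y',y$ and the edge $oz$. Let $p(x)=\frac12$, $p(y)=-\frac12$, and $p=0$ elsewhere.

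The three paths between leaves have nonconstant skew, and they cannot all be directed at $o$. So the problem is NP-hard.

A biased non-collinear triple in the sense of [4] consists of three pairwise biased points, none between the other two. Here it would have one point on each branch at $o$. The pairs $x'z$, $y'z$ and $xy$ are not biased, so no such triple exists. The other hardness conditions of [4] never apply to trees.

**Example 2: tractability can depend on the lengths alone.** Take a square $(u,v,w,v')$. Attach leaves $x,z$ to $u$, and a leaf $y$ to $w$. Give $wy$ rational length $\lambda>0$ and all other edges length 1. Put
$$p(x)=p(u)=p(v)=0,\quad p(v')=p(w)=\tfrac12,\quad p(z)=-\tfrac12,\quad p(y)=\tfrac{1+\lambda}2.$$
Neither the graph nor any skew depends on $\lambda$. The fourteen nonadjacent pairs behave as follows.

- The pairs $xv'$, $xz$, $zv$ and $v'y$ are biased.
- The pairs $xv$, $zv'$ and $vy$ have zero gap.
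- The pairs $uw$, $vv'$, $xw$, $zw$, $uy$ and $zy$ have gaps of both signs.
- For $xy$, the gaps at $u,v,w$ are negative, and the gap at $v'$ is $\frac{1-\lambda}{2(3+\lambda)}$. So $xy$ is biased exactly when $\lambda>1$.

Up to reversal, admissibility and the first four pairs force the orientation
$$x\to u\to z,\qquad v\to u\to v',\qquad v\to w\to v',\qquad y\to w.$$
In it, $x$ and $y$ are incomparable. The problem is therefore strongly polynomial for $\lambda\le1$ and strongly NP-hard for $\lambda>1$. This graph is neither a star nor the covering graph of a lattice, so the tractable cases lie outside those of [4].

## 6. Hard constraints and non-metric costs

**Corollary 10.** *Let $\mathcal R$ be a finite set of nonempty relations on $T$. Allow constraints $(\gamma(v_1),\dots,\gamma(v_r))\in R$, for $R\in\mathcal R$, in $\text{0-Ext}[\mu,\Gamma]$. The resulting problem is classified by Theorem B applied to $\Gamma\cup\{d(\cdot,R):R\in\mathcal R\}$.*

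*Proof.* The cost $d(x,R)=\min_{y\in R}d(x,y)$ can be expressed using $r$ new variables constrained to $R$. So hardness transfers.

If the condition of Theorem B holds, use BLP with each constraint's distribution supported on its relation. Its value is at most the constrained optimum. It is at least the BLP value of the instance in which each constraint is replaced by the cost $N\,d(\cdot,R)$. That value is exact, and as $N\to\infty$ it tends to the constrained optimum, or to $\infty$ if the constraints are infeasible. So the constrained BLP is exact, and the algorithm of Section 4 applies. ∎

Taking unary relations classifies the problem for every family of permitted location lists.

**Corollary 11.** *Let $g:T^2\to\mathbb Q_{\ge0}$ vanish exactly on the diagonal, and let $\mu$ be its shortest-path closure. The 0-extension problem with cost $g$ is classified by Theorem B applied to $(\mu,\{g\})$.*

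*Proof.* A path of $|T|$ terms $g$, with fresh inner variables, expresses $\mu$. So the two problems reduce to each other. ∎

## 7. Value oracles do not suffice

Theorem B uses an explicit decomposition of the objective into terms. Hirai [3, Introduction] asked whether submodular functions on products of modular semilattices can be minimized in polynomial time from a value oracle alone. His class includes the $k$-submodular functions of Huber and Kolmogorov [5]. We show that the answer is no.

Let $T=\{0,1,\dots,k\}$ be the star with unit edges, oriented away from its centre $0$. For comparable $\alpha,\beta\in T$, let $\alpha\sqcap\beta$ and $\alpha\sqcup\beta$ be their minimum and maximum. For distinct leaves, let both be $0$. A function on $T^n$ is *$k$-submodular* if, with these operations applied coordinatewise,
$$f(x\sqcap y)+f(x\sqcup y)\le f(x)+f(y)\quad\text{for all }x,y.$$

Each $d(t,\cdot)$ is $k$-submodular, as one checks in a single coordinate. The minimizers of a $k$-submodular function are closed under $\sqcap$, so they cannot be exactly two incomparable points. By Lemma 5, every $k$-submodular function is therefore compatible.

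**Theorem C.** *Let $k\ge3$. A randomized algorithm that computes the minimum value of every $k$-submodular function $T^n\to\{-1,0,\dots,n\}$, with probability at least $2/3$, needs at least $\frac13e^{n/18}$ value queries in the worst case.*

*Proof.* We hide a random solution, a standard device for oracle lower bounds (see, for example, [9]). For $s\in\{1,\dots,k\}^n$, put
$$f_0(x)=d(\mathbf 0,x),\qquad f_s(x)=\min\{d(\mathbf 0,x),\ d(s,x)-1\}.$$
Their minimum values are $0$ and $-1$ respectively.

We first show that $f_s$ is $k$-submodular. If the same expression attains the minimum at $x$ and at $y$, use the $k$-submodularity of that expression. Otherwise, by symmetry, it suffices to prove
$$d(\mathbf 0,x\sqcap y)+d(s,x\sqcup y)\le d(\mathbf 0,x)+d(s,y).$$
Check this in coordinate $i$.

- If $x_i=0$ or $x_i=y_i$, equality holds.
- If $x_i\ne0=y_i$, the right side is 2 and the left side is at most 2.
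- If $x_i,y_i$ are distinct leaves, the left side is 1 and the right side is at least 1.

Now choose $s$ uniformly at random, and let $A(x)=|\{i:x_i=s_i\}|$. Since $d(s,x)-d(\mathbf 0,x)=n-2A(x)$, we have $f_s(x)\ne f_0(x)$ only if $A(x)\ge n/2$. For fixed $x$, the quantity $A(x)$ is a sum of $n$ independent indicators and has mean at most $n/3$. By Hoeffding's inequality, $\Pr[A(x)\ge n/2]\le e^{-n/18}$.

Consider an algorithm making at most $q$ queries. Its queries when run on $f_0$ are independent of $s$. With the same random choices, its runs on $f_0$ and $f_s$ therefore differ with probability at most $qe^{-n/18}$. It outputs $0$ with probability at least $2/3$ on $f_0$, and at most $1/3$ on $f_s$. Hence $qe^{-n/18}\ge1/3$. ∎
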